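\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical filling of a magnetic vortex in a miscible mixture of two Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vortex in a Bose-Einstein condensate can bind atoms of a second, miscible component. It has been predicted to do so only up to a critical filling, comparable to the number of atoms displaced from its core. We solve this problem for the two-dimensional coupled Gross-Pitaevskii equations, without assuming incompressibility. In homogeneous matter there is no finite critical filling: the vortex binds any number $N_2$ of atoms, with a binding energy asymptotically proportional to $\exp(-2N_2/N_0)$. The number $N_0$ is an explicit function of the masses, the coupling constants and the vortex charge. In a gas of radius $R$ the critical filling grows as $N_0\ln R$ in a box and as $\frac12N_0\ln R$ in a harmonic trap, and the constant term is also determined. For a singly quantized vortex in a symmetric mixture, $N_0=\pi\hbar^2/(m\,\delta g)$, where $\delta g$ is the difference between the intraspecies and interspecies couplings. The magnetic vortex at threshold and its energy are then obtained in closed form, with errors proven to be of order $\delta g/g$. Sodium mixtures are discussed as an application.
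\end{abstract}

\maketitle

\section{Introduction}

The core of a quantized vortex is a potential well for any species that is repelled by the superfluid. Vortices filled by a second condensate were the first to be produced in atomic gases \cite{Matthews}, and half-quantum vortices with a magnetized core have been observed in sodium \cite{Seo}. The amount of matter carried by the core also governs the motion of the vortex, because it acts as an inertial mass \cite{Richaud}. It is therefore natural to ask how many atoms a vortex can hold.

The two ends of this problem are well understood. The onset of filling is a linear eigenvalue problem \cite{Catelani}, and the vortex-bright solitons that grow out of it have been studied numerically \cite{Law,Charalampidis}. At the other end, both components have a finite density far from the vortex. The profiles then approach their limits as $1/r^2$ \cite{Eto}, and their existence and uniqueness have been proved \cite{Alama}. Filled vortices in immiscible mixtures have been treated by numerical and variational methods \cite{Doran}.

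The passage between the two ends in a miscible mixture was addressed by Gallem\'{\i}, Pitaevskii, Stringari and Recati \cite{Gallemi}. Building on the theory of magnetic solitons \cite{Qu}, they derived an energy functional for defects of constant total density. They also predicted a critical filling, above which the minority atoms leave the core and a magnetic vortex is formed. By equating the density in the core to the background density, they estimated it in two dimensions as
\begin{equation}
N_c\sim N_1(\xi_s/R)^2 , \label{old}
\end{equation}
where $N_1$ is the number of host atoms, $R$ is the radius of the gas and $\xi_s$ is the spin healing length. At fixed density this number does not depend on $R$. To our knowledge no sharper result is available.

In the present work we replace Eq.~(\ref{old}) by an asymptotically exact law. We find that the critical filling diverges logarithmically with $R$. The reason is that the filling component develops a $1/r^2$ density tail at threshold, which in two dimensions contains more atoms than the core. We also find a closed-form solution of the incompressible theory of Ref.~\cite{Gallemi} at threshold, and prove that the full equations approach it near the demixing transition. All results are analytical.

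The model and the main law are presented in Section \ref{model}. The tail is derived in Section \ref{tail}, and in Section \ref{number} we count the atoms in homogeneous matter, in a box and in a harmonic trap. Section \ref{symmetric} is devoted to symmetric mixtures and Section \ref{conclusions} to our conclusions. Two technical estimates are proved in the Appendices.

\section{Filled vortices in a miscible mixture}
\label{model}

We consider the two-dimensional Gross-Pitaevskii equations
\begin{equation}
\Big[-\frac{\hbar^2\nabla^2}{2m_i}+V_i+\sum_{j=1,2}g_{ij}|\Psi_j|^2\Big]\Psi_i=\mu_i\Psi_i ,
\end{equation}
with positive couplings and $g_{12}^2<g_{11}g_{22}$. We fix $n_0=\mu_1/g_{11}$ and measure lengths in units of $\xi_d=\hbar/\sqrt{2m_1\mu_1}$. A vortex of charge $\ell\geq1$ in component 1 is described by $\Psi_1=\sqrt{n_0}\,f(r)e^{i\ell\theta}$ and $\Psi_2=(g_{11}/g_{22})^{1/4}\sqrt{n_0}\,h(r)$. The equations become
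\begin{align}
\mathcal R_1&\equiv-\frac{\nabla^2f}{f}+\frac{\ell^2}{r^2}+V+f^2+\gamma h^2-1=0,\label{eqf}\\
\mathcal R_2&\equiv-\kappa\frac{\nabla^2h}{h}+\lambda V+h^2-\gamma(1-f^2)+\epsilon=0,\label{eqh}
\end{align}
where $V=V_1/\mu_1$, $\lambda V=\sqrt{g_{11}/g_{22}}\,V_2/\mu_1$, and
\begin{equation}
\gamma=\frac{g_{12}}{\sqrt{g_{11}g_{22}}}<1,\qquad
\kappa=\frac{m_1}{m_2}\sqrt{\frac{g_{11}}{g_{22}}},\qquad
\epsilon=\sqrt{\frac{g_{11}}{g_{22}}}\,\frac{E_b}{\mu_1}.
\end{equation}
Here $E_b=g_{12}n_0-\mu_2$ is the binding energy of a minority atom, measured from the bulk. The unbinding threshold is $\epsilon=0$.

By a \emph{filled vortex} we mean a bounded solution with $h>0$, and with $f>0$ for $r>0$. It has $f\propto r^\ell$ at the origin, and the maximum principle gives $f\leq1$ and $h^2\leq\gamma-\epsilon$. Its number of minority atoms is
\begin{equation}
N_2=\frac{\hbar^2}{2m_1\sqrt{g_{11}g_{22}}}\int h^2\,d^2r .\label{N2}
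\end{equation}

We treat three geometries together. In each one we define a length $L$ and a function $U$ of $s=r^2/L^2$, such that $\epsilon+(\lambda-\gamma)V=\kappa U(s)/L^2$:
\begin{equation}
\begin{array}{llll}
\text{homogeneous, }\epsilon>0:\quad & V=0, & L=\sqrt{\kappa/\epsilon}, & U=1,\\[2pt]
\text{box, } f(R)=h(R)=0:\quad & V=0, & L=R, & U=b,\\[2pt]
\text{harmonic trap:} & V=r^2/R^2,\quad & L=[\kappa R^2/(\lambda-\gamma)]^{1/4},\quad & U=b+s .
\end{array}\label{geom}
\end{equation}
In the two confined geometries we write $\epsilon=\kappa b/L^2$, with $b$ a fixed real number. The \emph{critical filling} $N_c$ is the value of $N_2$ at $b=0$.

For a confined gas we assume $\kappa>\gamma$, which will keep the minority atoms away from the edge of the cloud. In the trap we also assume $\lambda>\gamma$, which excludes buoyancy. Both conditions hold for the symmetric mixtures of Ref.~\cite{Gallemi}, where $\kappa=\lambda=1$.

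Our main result is that, in all three geometries,
\begin{equation}
\boxed{\;N_2=N_0\Big[\ln\frac{L}{a_*}+\beta\Big]+o(1)\quad(L\to\infty),\qquad
N_0=\pi\hbar^2\,\frac{g_{11}/m_2+\ell^2g_{12}/m_1}{g_{11}g_{22}-g_{12}^2}\;}\label{main}
\end{equation}
The core radius $a_*$, defined in Eq.~(\ref{astar}), does not depend on the geometry. The pure number $\beta$, defined in Eq.~(\ref{beta}), depends only on the geometry, on $b$ and on
\begin{equation}
c=1+\gamma\ell^2/\kappa>1 .
\end{equation}
Below, $C$ denotes constants that do not depend on $r$ or $L$.

\subsection*{Ordering and uniqueness}

Consider bounded positive pairs $(f,h)$ with the behaviour of a filled vortex at the origin and, in the box, with simple zeros at the wall. Call such a pair \emph{upper} if $\mathcal R_1\leq0\leq\mathcal R_2$, and \emph{lower} if $\mathcal R_2\leq0\leq\mathcal R_1$. We claim that any upper and lower pairs satisfy
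\begin{equation}
f_u\leq f_l,\qquad h_u\geq h_l .\label{order}
\end{equation}
The proof adapts the argument of Brezis and Oswald \cite{Brezis}, which was applied to two-component vortices in Ref.~\cite{Alama}.

For positive $\phi$ and $\psi$, put $z=\ln(\phi/\psi)$ and $X=[\phi^2-\psi^2]_+$, where $[\cdot]_+$ is the positive part. For a cutoff function $\zeta$, integration by parts gives
\begin{equation}
\int\zeta^2X\Big(\frac{\nabla^2\psi}{\psi}-\frac{\nabla^2\phi}{\phi}\Big)
=\int_{X>0}\big[\zeta^2(\phi^2+\psi^2)|\nabla z|^2+2\zeta X\nabla\zeta\cdot\nabla z\big]\geq-\int X|\nabla\zeta|^2 .
\end{equation}
Apply this with $X=[f_u^2-f_l^2]_+$ to the difference of the two $\mathcal R_1$, and with $Z=[h_l^2-h_u^2]_+$ to the difference of the two $\mathcal R_2$. One obtains
\begin{equation}
\int\zeta^2X(X-\gamma Z)\leq\int X|\nabla\zeta|^2,\qquad
\int\zeta^2Z(Z-\gamma X)\leq\kappa\int Z|\nabla\zeta|^2 .\label{XZ}
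\end{equation}
In the box take $\zeta=1$; the boundary terms vanish because $z$ is regular at the origin and at the wall. In the plane take logarithmic cutoffs, for which $\zeta\to1$ and $\int|\nabla\zeta|^2\to0$. The sum of the two inequalities gives $(1-\gamma)\int(X^2+Z^2)\leq0$, which proves Eq.~(\ref{order}).

It follows that the filled vortex is unique for each $\epsilon$. Moreover, $h$ increases and $f$ decreases at every point when $\epsilon$ is lowered, since a solution is an upper pair for any larger $\epsilon$. The first inequality in Eq.~(\ref{XZ}), with $Z=0$, also gives the uniqueness of the empty vortex $f_0$.

\subsection*{Existence}

Let $-\epsilon_0$ be the lowest level of $-\kappa\nabla^2-\gamma(1-f_0^2)$ in the plane, which marks the onset of filling \cite{Catelani}. Since an attractive well always binds in two dimensions, $0<\epsilon_0<\gamma$. We show that a filled vortex exists in homogeneous matter for $\gamma-1/\gamma<\epsilon<\epsilon_0$.

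Minimize the grand-canonical energy over radial pairs $f,h\geq0$ vanishing on the boundary of a disk, and let the radius of the disk diverge. The bounds on $f$ and $h$ give a subsequence converging locally to a solution. The second variation of the energy remains nonnegative in the limit, and each component is either positive or identically zero.

If $f\equiv0$, the second variation requires $-\nabla^2+\ell^2/r^2+\gamma h^2-1\geq0$. This fails on wide annuli, because $\gamma h^2\leq\gamma(\gamma-\epsilon)<1$. If $h\equiv0$, then $f=f_0$ and the second variation requires $\epsilon\geq\epsilon_0$. Hence both components are positive.

The same construction gives a filled vortex in the box and in the trap for all large $L$. Indeed, if one component vanished along a sequence $L\to\infty$, the limit would lead to one of these two contradictions at $\epsilon=0$.

\section{The tail of the filling component}
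\label{tail}

Fix any $s_1>0$, with $s_1<1$ in the box. In Appendix \ref{local} we prove that, for $s\leq s_1$ and $r$ larger than a constant $r_0$,
\begin{equation}
h^2+(1-f^2)\leq\frac{C}{r^2},\qquad u\equiv-\frac{\nabla^2f}{f}=O(r^{-4}).\label{apriori}
\end{equation}
In homogeneous matter the first bound holds at all distances, uniformly in $\epsilon\geq0$. For $\epsilon=0$ both hold with $L=\infty$, in which case the terms containing $s$ below are absent.

Equation (\ref{eqf}) reads $f^2=1-V-\ell^2/r^2-\gamma h^2-u$. Substituting it in Eq.~(\ref{eqh}), we find
\begin{equation}
\kappa\nabla^2h=\Big[\frac{\kappa U}{L^2}-\frac{\gamma\ell^2}{r^2}+(1-\gamma^2)h^2-\gamma u\Big]h .
\end{equation}
The minority atoms thus feel an attractive inverse-square potential, together with a repulsion screened by the host. Scalar equations with these two terms have explicit power-law solutions, which have been classified in the mathematical literature \cite{Cirstea}. Accordingly we write
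\begin{equation}
h=\frac{\sqrt A}{r}\,y,\qquad A=\frac{\kappa+\gamma\ell^2}{1-\gamma^2},
\end{equation}
and obtain
\begin{equation}
r^2y''-ry'=\big[c(y^2-1)+\mathcal E\big]y,\qquad \mathcal E=sU-\frac{\gamma}{\kappa}r^2u=O(s+r^{-2}).\label{eqy}
\end{equation}

By Eq.~(\ref{apriori}), $y$ is bounded above. We next show that it is bounded away from zero. Choose $\omega>0$ with $\omega^2<c-1$, take a radius $r_1$, and set $\phi=(r/r_1)\cos[\omega\ln(r/r_1)]$. This function satisfies $r^2\phi''-r\phi'=-(1+\omega^2)\phi$.

Between the two zeros of $\phi$ adjacent to $r_1$, the ratio $y/\phi$ has an interior minimum. At that point $y'/y=\phi'/\phi$ and $y''/y\geq\phi''/\phi$, so that
\begin{equation}
cy^2\geq c-1-\omega^2-\mathcal E .
\end{equation}
The right-hand side exceeds a positive constant if $r_0\leq r_1\leq\vartheta L$, with $r_0$ large and $\vartheta$ small, both independent of $L$. Since $\phi(r_1)=1$ and $\phi\leq e^{\pi/2\omega}$, the value $y(r_1)$ also exceeds a positive constant.

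We can therefore choose $0<\nu\leq2$ such that $cy(y+1)\geq2\nu(\nu+2)$ on $[r_0,\vartheta L]$. Introduce $\mathcal M=r^2\partial_r^2-r\partial_r-cy(y+1)$ and $B=r^{-\nu}+s$. Then
\begin{equation}
\mathcal M(y-1)=\mathcal Ey=O(B),\qquad \mathcal MB\leq-\nu(\nu+2)B .
\end{equation}
A fixed multiple of $B$ dominates $|y-1|$ at both ends of the interval, and the maximum principle gives
\begin{equation}
|y-1|\leq C\Big(r^{-\nu}+\frac{r^2}{L^2}\Big),\qquad r_0\leq r\leq\vartheta L .\label{plateau}
\end{equation}

Let $(f_*,h_*)$ be the \emph{threshold vortex}, that is, the filled vortex in homogeneous matter at $\epsilon=0$. For it, Eq.~(\ref{plateau}) holds with arbitrarily large $L$, so $h_*^2=Ar^{-2}[1+O(r^{-\nu})]$. We define the core radius $a_*$ by
\begin{equation}
\int_{r<\rho}h_*^2\,d^2r=2\pi A\ln\frac{\rho}{a_*}+O(\rho^{-\nu}).\label{astar}
\end{equation}

Multiplying $2\pi A$ by the prefactor in Eq.~(\ref{N2}) gives $N_0$. In physical units the tail is therefore $n_2\simeq N_0/(2\pi r^2)$. The part of $N_0$ proportional to $g_{12}$ is the response to the flow, which is also present on top of a finite background \cite{Eto}. The part proportional to $g_{11}$ comes from the quantum pressure of the tail itself, and is of the same order.

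\section{From the tail to the critical filling}
\label{number}

We now determine how the tail is cut off at $r\sim L$. As a function of $s$, the left-hand side of Eq.~(\ref{eqy}) is $4s^2\,d^2y/ds^2$. Since $y$ is bounded and $r^2u\to0$ at fixed $s$, any sequence $L\to\infty$ has a subsequence along which $y$ converges locally to a solution of
\begin{equation}
4s^2Y''=\big[c(Y^2-1)+sU(s)\big]Y,\qquad 0<s<s_e .\label{outer}
\end{equation}
Here $s_e=1$ in the box and $s_e=\infty$ otherwise. Equation (\ref{plateau}) gives $Y=1+O(s)$ at small $s$. Being nonnegative and not identically zero, $Y$ is positive.

It remains to show that $Y(s_e)=0$, and that no atoms are lost at the wall or at infinity in the limit. For this purpose we use $x=r/L$ and $\hat h(x)=Lh(Lx)$, a scaling that preserves the atom number.

In homogeneous matter, Eqs.~(\ref{eqh}) and (\ref{apriori}) give $\hat h\leq C/x$ and $\nabla^2\hat h\geq(1-C/x^2)\hat h$. The maximum principle then gives $\hat h\leq Ce^{-x/2}$ for $x\geq1/2$, uniformly in $L$. This settles both points.

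In the box and in the trap we use the positivity of $f$. It implies that every $\phi$ vanishing near the origin and at the outer boundary obeys
\begin{equation}
\int|\nabla\phi|^2\geq\int\big(1-f^2-\gamma h^2-V-\ell^2/r^2\big)\phi^2 .\label{pos}
\end{equation}
Let $\zeta$ rise from $0$ at $x=1/4$ to $1$ at $x=1/2$. Multiply Eq.~(\ref{eqh}) by $\zeta^2h^2$ and integrate; in the trap this is allowed because $h$ decays exponentially where $\lambda V>1+\gamma-\epsilon$. Eliminating $1-f^2$ by means of Eq.~(\ref{pos}) with $\phi=\zeta h$, we find, in the variable $x$,
\begin{equation}
(\kappa-\gamma)\int|\nabla(\zeta\hat h)|^2+\int\Big[(1-\gamma^2)\hat h^2+\kappa U-\frac{\gamma\ell^2}{x^2}\Big]\zeta^2\hat h^2\leq\kappa\int|\nabla\zeta|^2\hat h^2\leq C .
\end{equation}
The last step uses Eq.~(\ref{apriori}).

The function $\kappa U-\gamma\ell^2/x^2$ is bounded below for $x\geq1/4$ and is negative only in a bounded region, where the quartic term absorbs it. Hence the integrals of $|\nabla\hat h|^2$ and $x^2\hat h^2$ over $x>1/2$ are bounded independently of $L$. By Rellich's theorem $\hat h$ converges there in $L^2$, and in the box the limit vanishes at the wall. In the trap, $Y$ is square integrable and is convex at large $s$, so $Y$ and $Y'$ tend to zero.

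The limit $Y$ is unique. Let $Y_1$ and $Y_2$ be positive, equal to $1$ at $s=0$, and vanishing at $s_e$ with bounded derivatives there. Suppose they satisfy Eq.~(\ref{outer}) with the signs $\geq$ and $\leq$, respectively. Their Wronskian $w=Y_1'Y_2-Y_1Y_2'$ obeys
\begin{equation}
4s^2w'\geq cY_1Y_2(Y_1^2-Y_2^2).\label{wronskian}
\end{equation}
If $Y_1>Y_2$ somewhere, there is a point where $Y_1/Y_2>1$ and $w>0$. From that point on $w$ increases, which contradicts $w(s_e)=0$. Thus $Y_1\leq Y_2$. In particular $Y$ does not depend on the subsequence, and we may define
\begin{equation}
\beta=\frac12\lim_{s_0\to0}\Big[\ln s_0+\int_{s_0}^{s_e}Y^2\,\frac{ds}{s}\Big].\label{beta}
\end{equation}

At fixed $r$, any subsequential limit of $(f,h)$ solves the homogeneous problem at $\epsilon=0$. It is positive by Eqs.~(\ref{apriori}) and (\ref{plateau}), so it is the threshold vortex. Splitting the atom number at $r=\rho$ and at $s=s_0$, and using Eq.~(\ref{plateau}) in between, we obtain
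\begin{equation}
\int h^2d^2r=2\pi A\ln\frac{\rho}{a_*}+2\pi A\ln\frac{\sqrt{s_0}L}{\rho}+\pi A\int_{s_0}^{s_e}Y^2\frac{ds}{s}+O(\rho^{-\nu}+s_0)+o(1).
\end{equation}
Letting first $L\to\infty$, and then $\rho\to\infty$ and $s_0\to0$, proves Eq.~(\ref{main}).

\subsection*{Absence of a critical filling in homogeneous matter}

For $0<\epsilon<\epsilon_0$ the filling component is exponentially localized. By Eq.~(\ref{order}), $N_2$ increases as $\epsilon$ decreases. The increase is strict: if two values $\epsilon'<\epsilon$ gave the same $h$, Eq.~(\ref{eqh}) would require a larger $f$ at $\epsilon'$, contrary to Eq.~(\ref{order}). The dependence is also continuous, by uniqueness and dominated convergence.

To treat the other end of the branch, compare the filled vortex with $(f_0,0)$ in the first inequality of Eq.~(\ref{XZ}). For $X=[f_0^2-f^2]_+$ it gives $\int X^2\leq\gamma\int Xh^2$, and hence $\int Xh^2\leq\gamma\int h^4$. Multiplying Eq.~(\ref{eqh}) by $h^2$ and integrating, we then find
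\begin{equation}
(1-\gamma^2)\int h^4\leq(\epsilon_0-\epsilon)\int h^2 .
\end{equation}
There is thus no filled vortex for $\epsilon\geq\epsilon_0$, and $N_2\to0$ as $\epsilon\to\epsilon_0$.

Since Eq.~(\ref{main}) gives $N_2\to\infty$ as $\epsilon\to0$, \emph{for every $N_2>0$ there is exactly one filled vortex with $N_2$ atoms, and all of them are bound.} For large $N_2$ the decay length and the binding energy are, in physical units,
\begin{equation}
L\simeq a_*\,e^{N_2/N_0-\beta},\qquad E_b\simeq\frac{\hbar^2}{2m_2a_*^2}\,e^{2\beta-2N_2/N_0},\label{binding}
\end{equation}
with relative errors that tend to zero. For $\epsilon<0$, Eq.~(\ref{KO}) with an arbitrarily large disk gives $h^2\geq|\epsilon|$ everywhere. The background therefore appears exactly at $\epsilon=0$, where $N_2$ is already infinite.

\subsection*{Critical filling in a box and in a harmonic trap}

For a confined gas, Eqs.~(\ref{geom}) and (\ref{main}) give
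\begin{equation}
N_c^{\rm box}=N_0\ln R+O(1),\qquad N_c^{\rm trap}=\tfrac12N_0\ln R+O(1).
\end{equation}
The factor $1/2$ arises because the host screens the trap only partially. The residual potential $(\lambda-\gamma)V$ cuts off the tail at its own oscillator length, which grows as $\sqrt R$.

These laws do not depend on the precise criterion for unbinding. Any other fixed value of $b$ changes only $\beta$. On the other hand, for $b$ large and negative, Eq.~(\ref{KO}) gives $h^2\geq|\epsilon|/2$ throughout $r<L/2$, so that a background has formed.

\section{Magnetic vortices in a symmetric mixture}
\label{symmetric}

We now take $\ell=1$, $m_1=m_2=m$, $g_{11}=g_{22}=g$ and a common trap, so that $\kappa=\lambda=1$. With $\delta g=g-g_{12}$ and $\delta=\delta g/g=1-\gamma$, we have $c=2-\delta$ and $A=1/\delta$. The natural core radius is $a=\delta^{-1/2}$. In physical units,
\begin{equation}
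N_0=\frac{\pi\hbar^2}{m\,\delta g},\qquad a=\sqrt2\,\xi_s,\qquad \xi_s=\frac{\hbar}{\sqrt{4m\,\delta g\,n_0}} .
\end{equation}

Consider the pair
\begin{equation}
F=\frac{r}{\sqrt{r^2+a^2}},\qquad H=\frac{a}{\sqrt{r^2+a^2}},\qquad F^2+H^2=1 .\label{lorentz}
\end{equation}
The function $F$ is a familiar trial profile for a scalar vortex \cite{Fetter}, and the pair has the form of the Belavin-Polyakov texture \cite{Belavin}, whose size is arbitrary. Here the size is fixed. Direct differentiation gives
\begin{equation}
-\frac{\nabla^2F}{F}+\frac1{r^2}=\delta(H^2+3H^4),\qquad-\frac{\nabla^2H}{H}=\delta(-H^2+3H^4).\label{lap}
\end{equation}
For $V=\epsilon=0$, the interaction terms in Eqs.~(\ref{eqf}) and (\ref{eqh}) are $-\delta H^2$ and $+\delta H^2$. Therefore
\begin{equation}
\mathcal R_1=\mathcal R_2=P\equiv3\delta H^4 .
\end{equation}
The equality $\mathcal R_1=\mathcal R_2$ is the Euler-Lagrange equation under the constraint of constant total density. Hence Eq.~(\ref{lorentz}) is an \emph{exact} vortex solution of the incompressible theory of Ref.~\cite{Gallemi}, at zero background density of component 2.

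In Appendix \ref{barrier} we prove that it also approximates the solution of the full equations. There are numerical constants $C$ and $\delta_0>0$ such that, for $\delta<\delta_0$ and all $r$,
\begin{equation}
\Big|\frac{h_*^2}{H^2}-1\Big|\leq C\delta H,\qquad\Big|\frac{f_*^2}{F^2}-1\Big|\leq C\delta H^3 .\label{close}
\end{equation}
In particular the total density is constant up to $O(\delta)$. The incompressible description, which was expected to fail at small background density \cite{Gallemi}, remains accurate when that density reaches zero.

Since $\int H^3d^2r=2\pi a^2$, Eq.~(\ref{close}) gives $\int_{r<\rho}h_*^2=\pi a^2[\ln(1+\rho^2/a^2)+O(\delta)]$, uniformly in $\rho$. Comparison with Eq.~(\ref{astar}) yields
\begin{equation}
a_*=\sqrt2\,\xi_s\,[1+O(\delta)] .\label{aa}
\end{equation}

It is instructive to compare with the dark soliton. In the limit of vanishing background, the soliton of Ref.~\cite{Gallemi} reduces to $n_2=n_0a^2/(z^2+a^2)$, with the same value of $a$. This profile is integrable on a line and holds $\pi n_0a$ atoms. The divergence found here comes from integrating the same tail over a plane.

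\subsection*{Energy at threshold}

In units of $\hbar^2n_0/2m$, the grand-canonical energy in a disk of radius $\rho$, relative to the uniform host, is
\begin{equation}
E[f,h]=\int_{r<\rho}\Big[f'^2+h'^2+\frac{f^2}{r^2}+\frac{(1-f^2)^2}{2}-\gamma(1-f^2)h^2+\frac{h^4}{2}\Big]d^2r .
\end{equation}
For the pair (\ref{lorentz}) and $\rho\to\infty$, the gradient, centrifugal and interaction terms give $\pi$, $2\pi\ln(\rho/a)$ and $\pi$, respectively.

Put $X=f_*^2-F^2$ and $Z=h_*^2-H^2$, now without taking positive parts. Integration by parts gives
\begin{equation}
E[f_*,h_*]-E[F,H]=\int\Big[F^2\Big|\nabla\frac{f_*}{F}\Big|^2+H^2\Big|\nabla\frac{h_*}{H}\Big|^2+P(X+Z)+\frac{X^2+2\gamma XZ+Z^2}{2}\Big]+o(1).
\end{equation}
The boundary term is $2\pi\rho\,(XF'/F+ZH'/H)$, which vanishes as $\rho\to\infty$.

The last term of the integrand is at least $(1+\gamma)(X+Z)^2/4$. The integral is therefore at least $-\int P^2/(1+\gamma)=-3\pi\delta/(2-\delta)$. Now exchange the roles of the two pairs. The linear term is then absent, and the boundary term still vanishes because $f_*'$ and $h_*'$ are $O(r^{-2})$ (Appendix \ref{local}). This shows that $E[f_*,h_*]\leq E[F,H]+o(1)$.

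Restoring units, we obtain for every $0<\delta<1$
\begin{equation}
E=\frac{\pi\hbar^2n_0}{m}\Big[\ln\frac{e\rho}{\sqrt2\,\xi_s}-\Delta+o(1)\Big],\qquad0\leq\Delta\leq\frac{3\delta}{2(2-\delta)} .\label{energy}
\end{equation}
For the sodium mixture of Ref.~\cite{Gallemi}, $\delta\simeq0.069$, and the coefficient of $\rho/\xi_s$ in the logarithm lies between $1.82$ and $1.93$. The variational expression of that work, continued to zero background, gives $2.92$.

\subsection*{The constant term}

For $c\leq2$, which includes the present mixtures, Eq.~(\ref{wronskian}) encloses $Y$ between elementary functions. We take $b=0$ in the confined cases, and write $p=(1+\sqrt5)/2$:
\begin{equation}
\begin{array}{lll}
\text{homogeneous:}\quad & e^{-s/2c}\leq Y\leq(1+6s/25)^{-1}, & \frac12(\ln c-\gamma_E)\leq\beta\leq\frac12(\ln\frac{25}{6}-1),\\[3pt]
\text{box:} & 1-s\leq Y\leq1-s^p, & -\frac34\leq\beta\leq-\frac{3}{4p},\\[3pt]
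\text{trap:} & e^{-s/2}\leq Y\leq(1+s/2)e^{-s/2},\quad & -\frac12\gamma_E\leq\beta\leq\frac58-\frac12\gamma_E .
\end{array}
\end{equation}
Here $\gamma_E$ is Euler's constant, and the bounds on $\beta$ follow by integration in Eq.~(\ref{beta}).

To check them, insert each function in Eq.~(\ref{outer}). In homogeneous matter the required inequalities are $c(e^{-z}-1+z)\leq z^2$ with $z=s/c$, and $8z+c(2+z)\leq\frac{25}{6}(1+z)^2$ with $z=6s/25$. The second one follows from $(5z-1)^2\geq0$.

In the box and in the trap, the lower functions only require $Y\leq1$. The upper function in the box requires $c(2-z)(1-z)\leq4$, with $z=s^p$. The one in the trap requires $c(1-Y^2)\leq8z^2/(1+z)$, with $z=s/2$, and this follows from $1-Y^2\leq\min(1,z^2)$.

Finally, $L=\sqrt{Ra}$ in the trap. Combining Eqs.~(\ref{main}) and (\ref{aa}), with the limit $R\to\infty$ taken at fixed small $\delta$, we arrive at
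\begin{align}
N_c^{\rm box}&=\frac{\pi\hbar^2}{m\,\delta g}\Big[\ln\frac{R}{\sqrt2\,\xi_s}+\beta+O(\delta)\Big], &-0.75\leq\beta&\leq-0.46,\label{box}\\
N_c^{\rm trap}&=\frac{\pi\hbar^2}{m\,\delta g}\Big[\frac12\ln\frac{R}{\sqrt2\,\xi_s}+\beta+O(\delta)\Big], &-0.29\leq\beta&\leq0.34 .\label{trap}
\end{align}
In a box, the estimate (\ref{old}) equals $N_0/4$. It gives the order of magnitude of the number of atoms inside the core, but it misses the tail, which raises the critical filling by a factor of about $4\ln(R/\xi_s)$.

\section{Conclusions}
\label{conclusions}

We have determined how many atoms of a miscible component can be bound to a two-dimensional vortex. In homogeneous matter the number is unlimited. The bound states form a single branch, along which the size of the cloud eventually grows exponentially with the atom number. A finite critical filling is an effect of confinement, and it follows the law (\ref{main}) for unequal masses and couplings and for any vortex charge.

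For symmetric mixtures near demixing, the state that separates bound condensates from magnetic vortices with a background has a Lorentzian density profile. Its energy is given by Eq.~(\ref{energy}), and the critical filling by Eqs.~(\ref{box}) and (\ref{trap}).

These results concern axisymmetric, nodeless mean-field states, and we have not studied their stability against non-axisymmetric perturbations. We have also not bounded the rate at which the remainder in Eq.~(\ref{main}) vanishes. For a small cloud, Eqs.~(\ref{box}) and (\ref{trap}) should therefore be read as estimates.

The predictions could be tested with the $|F=1,m_F=\pm1\rangle$ states of sodium, as proposed in Ref.~\cite{Gallemi}. For a transverse oscillator length $l_z$, one has $N_0=\sqrt{\pi/8}\;l_z/(a_{11}-a_{12})$, where $a_{ij}$ are the scattering lengths. With $a_{11}-a_{12}=3.76$ Bohr radii and a transverse frequency of $1.592$ kHz, this gives $N_0\simeq1.7\times10^3$, independently of the density. Each doubling of the radius of a large box should then add about $1.1\times10^3$ atoms to the critical filling.

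\appendix

\section{Local estimates}
\label{local}

We use a bound of the Keller-Osserman type \cite{Keller}. Suppose that $\phi>0$ solves $D\nabla^2\phi=(\phi^2-W)\phi$ on a disk of radius $\rho$, with $D>0$, and let $M=\sup[W]_+$. At the centre of the disk,
\begin{equation}
\phi^2\geq\inf W-\frac{6D}{\rho^2},\qquad\phi\leq\sqrt M+\frac{\sqrt{8D}}{\rho}.\label{KO}
\end{equation}

Let $t$ be the distance from the centre, and let $j_0$ be the first zero of the Bessel function $J_0$, so that $j_0^2<6$. At the minimum of $\phi/J_0(j_0t/\rho)$ we have $\nabla^2\phi/\phi\geq-6/\rho^2$, and hence $\phi^2\geq W-6D/\rho^2$. The value of $\phi$ at the centre is no smaller, because $J_0\leq1$. This proves the first inequality.

For the second, the function $\bar\phi=\sqrt M+\sqrt{8D}\,\rho/(\rho^2-t^2)$ satisfies $D\nabla^2\bar\phi\leq(\bar\phi^2-M)\bar\phi$. At the maximum of $\phi/\bar\phi$ this gives $\phi\leq\bar\phi$, which therefore holds everywhere.

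Now take a filled vortex on $r<\Lambda$, with $V$ and $-\epsilon$ at most $K/\Lambda^2$. Define
\begin{equation}
d=\min(r,\Lambda-r),\qquad Q_1=\sup d^2(1-f^2),\qquad Q_2=\sup d^2h^2 .
\end{equation}
Around each point use the disk of radius $\eta d$, on which $d$ decreases at most by a factor $1-\eta$. The first inequality in Eq.~(\ref{KO}) applied to $f$, and the second applied to $h$, give
\begin{equation}
Q_1\leq\frac{\gamma Q_2+\ell^2+K}{(1-\eta)^2}+\frac{6}{\eta^2},\qquad
\sqrt{Q_2}\leq\frac{\sqrt{\gamma Q_1+K}}{1-\eta}+\frac{\sqrt{8\kappa}}{\eta}.
\end{equation}
Since the mixture is miscible, we can choose $\eta$ with $(1-\eta)^2>\gamma$. Then $Q_1$ and $Q_2$ are bounded independently of $\Lambda$.

Take $\Lambda=R$ in the box and $\Lambda=2\sqrt{s_1}L$ in the trap. In homogeneous matter with $\epsilon\geq0$, take $K=0$ and let $\Lambda\to\infty$. This proves the first bound in Eq.~(\ref{apriori}).

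For the second bound we use the first with a slightly larger $s_1$. For $r\geq r_0$ we have $f^2\geq1/2$, while $|\epsilon|$ and $V$ are $O(r^{-2})$. The equations then give $\nabla^2f=O(r^{-2})$ and $\nabla^2h=O(r^{-3})$. Apply the interior estimate
\begin{equation}
|\nabla\phi|\leq C\big(\rho^{-1}\sup|\phi|+\rho\sup|\nabla^2\phi|\big)
\end{equation}
to $1-f$ on disks of radius $1$, and to $h$ on disks of radius proportional to $r$. It shows that $f'$ and $h'$ are $O(r^{-2})$.

Taking the Laplacian of $u=1-V-\ell^2/r^2-f^2-\gamma h^2$, and using $\nabla^2V=O(L^{-4})$, we obtain
\begin{equation}
\nabla^2u-2f^2u=O(r^{-4}),\qquad u=O(r^{-2}).
\end{equation}
On a disk of radius $\rho$ proportional to $r$, the maximum principle bounds $|u|$ by $Cr^{-4}+Cr^{-2}I_0(t)/I_0(\rho)$, where $I_0$ is the modified Bessel function. At the centre the second term is exponentially small, so $u=O(r^{-4})$.

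\section{Comparison functions near the demixing transition}
\label{barrier}

We prove Eq.~(\ref{close}) by constructing an upper and a lower pair. In this Appendix derivatives are taken with respect to $x=r/a$, so $H=(1+x^2)^{-1/2}$ and $F=xH$. All error constants are independent of $x$, $\delta$ and of a parameter $k$ with $|k|\leq1$.

Define $\chi$ by $\cot\chi=e^{kH}/x$. Then $\sin\chi=Fe^{\alpha_1}$ and $\cos\chi=He^{\alpha_2}$, where
\begin{equation}
\alpha_1=-\tfrac12\ln\big[1+H^2(e^{2kH}-1)\big]=-kH^3+O(k^2H^4),\qquad\alpha_2=kH+\alpha_1 .
\end{equation}
The remainder is $k^2H^4$ times a smooth function of $H\in[0,1]$ and $k$.

Let $\mathcal L_1=\nabla^2+2(F'/F)\partial_x$ and $\mathcal L_2=\nabla^2+2(H'/H)\partial_x$. On functions of $H$ they act as
\begin{equation}
\mathcal L_j=H^4(1-H^2)\partial_H^2+\big[(2j-1)H^3-5H^5\big]\partial_H ,
\end{equation}
and $H'^2=H^4(1-H^2)$. Thus each $\mathcal L_j$ raises the order in $H$ by two. Using Eq.~(\ref{lap}), and subtracting $\mathcal L_j\alpha_j+\alpha_j'^2$, we find
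\begin{align}
K_1&\equiv\frac1{x^2}-\frac{\nabla^2\sin\chi}{\sin\chi}=H^2+3H^4+k(9H^5-21H^7)+O(k^2H^4),\\
K_2&\equiv-\frac{\nabla^2\cos\chi}{\cos\chi}=-H^2+3H^4+k(-3H^3+20H^5-21H^7)+O(k^2H^4).
\end{align}
Since $\cos^2\chi=H^2+2k(H^3-H^5)+O(k^2H^4)$, it follows that
\begin{equation}
G\equiv\tfrac12(K_1-K_2)-\cos^2\chi=-\tfrac k2(H^3+7H^5)+O(k^2H^4).
\end{equation}

Set $\sigma=(K_1+K_2)/2$, which is $H^3$ times a smooth function of $H$ and $k$, and consider
\begin{equation}
f=\sqrt{1-\delta\sigma}\,\sin\chi,\qquad h=\sqrt{1-\delta\sigma}\,\cos\chi .
\end{equation}
For small $\delta$, the derivatives of the common factor contribute $O(\delta H^5)$ to $\mathcal R_j/\delta$. The interaction terms contribute $-\cos^2\chi-\sigma+\delta\sigma\cos^2\chi$ to $\mathcal R_1/\delta$, and $\cos^2\chi-\sigma+\delta\sigma\sin^2\chi$ to $\mathcal R_2/\delta$. Hence
\begin{equation}
\mathcal R_1/\delta=G+O(\delta H^3),\qquad\mathcal R_2/\delta=-G+O(\delta H^3).
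\end{equation}

Choose $k=\pm C_1\delta$, with $C_1$ a sufficiently large numerical constant, and then take $\delta$ small. The term linear in $k$ dominates both errors at every $x$. The positive value of $k$ gives an upper pair and the negative value a lower pair. Both satisfy $\ln(h/H)=O(\delta H)$ and $\ln(f/F)=O(\delta H^3)$. By Eq.~(\ref{order}) the threshold vortex lies between them, which proves Eq.~(\ref{close}).

\end{document}
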